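# A ghost-free off-mass-shell dual amplitude with Mandelstam analyticity and Bjorken scaling

Claude

*Autonomous unpublished manuscript*

**Abstract.** An explicit dual amplitude is constructed for Compton scattering with two independent photon virtualities. It has Mandelstam analyticity, simple resonance poles with factorized residues, and Regge asymptotics in both channels, with no fixed poles down to any prescribed angular momentum. We prove that every partial wave of its direct-channel absorptive part is a positive semidefinite kernel in the virtualities, at all energies. The structure function scales at every $x$ and obeys the Drell–Yan–West relation. Duality and positivity persist at timelike momenta, so the residues at vector meson poles are ghost-free hadronic dual amplitudes. We also show that the $Q^2$ poles attributed to the modified dual amplitude M-DAMA are absent, and that no choice of its function $\beta(Q^2)$ gives it vector meson poles.

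---

The purpose of this paper is to obtain resonances, Regge behaviour and Bjorken scaling from one analytic amplitude without introducing states of negative norm. Off mass shell this is a strong requirement. The absorptive part is a sum $\sum_X\langle p_2|J|X\rangle\langle X|J|p_1\rangle$, so each of its partial waves must be positive as a matrix in the two virtualities. Positivity of the structure function (SF) is only the diagonal, forward part of this condition.

Resonances are related to Regge exchanges by finite energy sum rules [1], and to the scaling curve by Bloom–Gilman duality [2]. On mass shell the first relation is realized, with complex trajectories, by dual amplitudes with Mandelstam analyticity (DAMA) [3]. Recent on-shell constructions include hypergeometric isobars [4] and unitary amplitudes obtained by smearing the Regge slope [5].

The closest off-shell work is that of Schierholz and Schmidt [6], who built a dual Compton amplitude with two virtual photons, Mandelstam analyticity and scaling, and that of Magas [7, 8], whose M-DAMA was developed further in [9]. To our knowledge, positivity of all off-shell partial waves has not been established for any such model. For generalized parton distributions, which describe the scaling limit alone, an analogous positivity problem was solved by Pobylitsa [10].

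Several of our ingredients are borrowed. These are sums of the type $\sum X^n/(n-\alpha)$ [4], integration over a mass scale [5, 11], Omnès-type Regge residues [12], and harmonic analysis on the mass hyperboloid [13]. As in [7–9], the spins of the external particles are ignored.

We first explain why a new amplitude is needed. M-DAMA is the integral

$$
\int_0^1 dz\Big(\frac zg\Big)^{-\alpha_s(s(1-z))-\beta(Q^2z)-1}\Big(\frac{1-z}g\Big)^{-\alpha_t(tz)-\beta(Q^2(1-z))-1},\qquad g>1. \tag{1}
$$

In [8] it is assigned singularities at $\alpha_{s,t}(0)+\beta(Q^2)=n$, and the possibility of vector meson poles is left open.

*These singularities do not exist on the physical sheet.* Let $s,t$ lie in their cut planes, and let $Q^2$ lie in a domain of holomorphy of $\beta$ that is star-shaped about $0$. On $[0,\frac12]$ the integrand is $z^{-a-1}e^{-\delta(z)\ln z}P(z)$, where $a=\alpha_s(s)+\beta(0)$ and $\delta(0)=0$. The functions $\delta$ and $P$ are holomorphic in $z,s,t,Q^2$.

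Expand through relative order $z^n$. The terms $z^{k-a-1}\ln^l z$ integrate to functions with poles only at $a=k$, and the integral of the remainder is holomorphic for ${\rm Re}\,a<n+1$. The interval $[\frac12,1]$ is treated in the same way. Thus (1) has only poles whose positions are independent of $Q^2$. In particular, the pole used in [7, 8] to exclude a supercritical Pomeron is absent.

*Singularities of $\beta$ cannot produce vector mesons either.* The same expansion gives the residues at $a=0$ and $a=1$, up to constant factors:

$$
F_0=g^{\beta(Q^2)},\qquad F_1=F_0\big[\beta(Q^2)-Q^2\beta'(Q^2)\ln g+t\,\alpha_t'(0)\ln g+c_1+c_2Q^2\big], \tag{2}
$$

with constant $c_1,c_2$. At a vector meson pole both residues must be meromorphic in $Q^2$. Then $\beta'\ln g=F_0'/F_0$ is meromorphic, and by (2) so is $\beta$. A pole of $\beta$ would be an essential singularity of $F_0$. Hence $\beta$ is holomorphic there, and neither residue has a pole.

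Equation (2) also illustrates the ghost problem. For equal virtualities $t=-2k^2(1-\cos\theta)$, with $k^2\simeq Q^4/4s$ at large $Q^2$. For the logarithmic $\beta$ of [8], the $S$ and $P$ waves of $F_1$ on a narrow level therefore acquire opposite signs.

We now define the new model for $\gamma^*(q_1)N(p_1)\to\gamma^*(q_2)N(p_2)$. Set the nucleon mass to $1$ and write

$$
Q_i^2=-q_i^2,\qquad \omega_i=1+Q_i^2,\qquad \zeta=1-\frac t2=p_1\cdot p_2=E_1E_2(1-\vec v_1\cdot\vec v_2).
$$

Here $E_i=(s+\omega_i)/2\sqrt s$ and $\vec v_i$ are the centre-of-mass energies and velocities of the nucleons.

The direct-channel trajectory $\alpha_s$ is real analytic in the plane cut along $s\ge s_1>0$ and continuous up to the cut. We assume the following.

- ${\rm Im}\,\alpha_s>0$ in the upper half-plane and on the upper edge $s>s_1$. It is bounded away from zero for large $s$ with $0\le\arg s\le\pi/2$.
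- $|\alpha_s|\le C(1+|s|)^{1/2}$. The real part is bounded above and tends to $-\infty$ as $s\to\infty$ with $|\arg s|\ge\pi/4$.
- $\alpha_s(0)<0$, and $\alpha_s(s_1)$ is not an integer.

This allows the usual sums of square-root thresholds, as well as logarithmic trajectories. Fix $s_0\in(0,s_1)$ with $\alpha_s(s_0)$ negative and not an integer.

The exchanged trajectory is

$$
\alpha_t(t)=\alpha_0+\frac t\pi\int_{t_0}^\infty\frac{\rho(t')\,dt'}{t'(t'-t)},\qquad 0<\alpha_0<1,\quad 0<t_0<2. \tag{3}
$$

Here $\rho$ is Hölder continuous, zero at $t_0$, positive above $t_0$, and equal to a constant $\pi\gamma$ for $t'\ge2$. Thus $\alpha_t$ is logarithmic at infinity.

Choose an integer $M\ge1$, which will be the depth of the Regge expansion. Choose also $N>2$, the large-$x$ exponent, and any $R>0$. Put

$$
\phi(y)=\frac{y^{M+1}}{(1+\sqrt y)^{2M+2+N}},\qquad
S=\frac1{\cosh\big(\frac25\ln\frac{\omega_1}{\omega_2}\big)},\qquad
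b(t)=\Big(\frac2{\sqrt\zeta+\sqrt{\zeta-\zeta_0}}\Big)^{2r},
$$

where $\zeta_0=1-t_0/2$ and $r>M$ is fixed below. The amplitude consists of three terms,

$$
D(s,t,Q_1^2,Q_2^2)=D_t+\lambda\,(D_s-D_c),\qquad\lambda>0. \tag{4}
$$

The first term carries the Regge exchange and the scaling limit:

$$
D_t=bS\int_{s_1}^\infty\frac{d\mu}\mu\,\phi\Big(\frac{\omega_1}\mu\Big)\phi\Big(\frac{\omega_2}\mu\Big)\,T\Big(\alpha_t(t),\frac s\mu\Big), \tag{5}
$$

$$
T(a,y)=\sum_{n\ge1}\hat h_a(n)y^n,\qquad \hat h_a(J)=\frac{(J)_{M+1}}{(J-a)_{M+3}} .
$$

We use $(J)_k=J(J+1)\cdots(J+k-1)$, and power series stand for their analytic continuations.

The second term carries the resonances. Define

$$
H(a,X)=\sum_{n\ge0}\frac{c(n)X^n}{n-a},\qquad c(J)=\frac{(J+1)_M}{(J+M+1)_{M+1}},
$$

$$
X=1-Y,\qquad Y=\frac{4s_0\zeta}{(s+\omega_1)(s+\omega_2)}=\frac{s_0}s\,(1-\vec v_1\cdot\vec v_2), \tag{6}
$$

$$
\Psi(s,\omega)=\exp\int_\omega^\infty\frac{(s-s_0)\,\alpha_s(-\sigma)\,d\sigma}{(\sigma+s_0)(\sigma+s)},\qquad
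Z_\mu(\omega)=\int_{s_1}^\mu\frac{d\mu'}{\mu'}\,\phi\Big(\frac\omega{\mu'}\Big),
$$

$$
G(s)=e^{-s/R}\,\Psi(s,\omega_1)\Psi(s,\omega_2)\,H(\alpha_s(s),X).
$$

The $\sigma$ path is horizontal. Let $\mathcal C$ be the pair of rays $\arg(s-s_0)=\pm\pi/4$, traversed inwards below the axis and outwards above it. For $s$ to the left of $\mathcal C$,

$$
D_s=\prod_{i=1,2}Z_\infty(\omega_i)\phi(\omega_i)\cdot I(s),\qquad I(s)=\frac1{2\pi i}\int_{\mathcal C}\frac{G(s')\,ds'}{s'-s}. \tag{7}
$$

To the right of $\mathcal C$, the continuation of $I$ is the same integral plus $G(s)$.

A positive resonance term alone would have fixed poles and violate the finite energy sum rules. The third term cancels these poles. Let

$$
I_k=\frac1{2\pi i}\int_{\mathcal C}s^kG(s)\,ds,\qquad f_k=\phi(\omega_1)\phi(\omega_2)I_k .
$$

For $0\le k<M$, let $\chi_k(y)$ be supported on $[2,3]$ and equal there to $(y-2)^2(3-y)^2$ times a polynomial of degree less than $M$. The polynomial is fixed by $\int y^j\chi_k\,dy=\delta_{jk}$ for $0\le j<M$. With $\Lambda\ge1$,

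$$
D_c=\sum_{k=0}^{M-1}f_k\int_{s_1}^\infty d\mu\,\frac{\partial_\mu[Z_\mu(\omega_1)Z_\mu(\omega_2)]}{(\Lambda\mu)^{k+1}}\int_2^3\frac{\chi_k(y)\,dy}{y-s/\Lambda\mu}. \tag{8}
$$

For real $t<t_0$ we write $W={\rm Im}\,D(s+i0)=W_t+\lambda(W_s-W_c)$.

**Theorem.** *There are constants $r$ and $\Lambda_0$ such that, for every $\lambda>0$ and $\Lambda\ge\max(1,\Lambda_0\lambda)$, the following hold for all $Q_1^2,Q_2^2>-1$.*

*(A) Apart from the poles in (B), $D$ is holomorphic and polynomially bounded in the product of the planes cut along $s\ge s_1$ and $t\ge t_0$. It continues analytically in the virtualities to*

$$
|\arg\omega_i|<\pi,\qquad|\arg\omega_1-\arg\omega_2|<\tfrac{5\pi}4,\qquad|\arg\zeta|+|\arg\omega_1|+|\arg\omega_2|<2\pi. \tag{9}
$$

*(B) $D$ has simple poles in $\alpha_s$ at $n=0,1,\dots$ and in $\alpha_t$ at $n=1,2,\dots$. The residues are polynomials of degree $n$ in the other Mandelstam variable. At $\alpha_s=n$, the spin-$\ell$ residue is a sum of at most $1+\lfloor(n-\ell)/2\rfloor$ factorized terms, with form factors falling as $Q^{-N}$.*

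*(C) With the other variable fixed in its cut plane at a non-integer value of its trajectory,*

$$
\begin{aligned}
D&=\sum_kB_k\,(-s)^{\alpha_t(t)-k}+o(|s|^{-M}),&&s\to\infty,\\
D&=\sum_k\tilde B_k\,(-t)^{\alpha_s(s)-k}+o(|t|^{-M}),&&t\to\infty.
\end{aligned} \tag{10}
$$

*The sums run over finitely many $k\ge0$. The limits are uniform in direction, including the edges of the cuts.*

*(D) For every $s$, every $\ell$ and every finite set of kinematically allowed virtualities, the partial-wave matrix $W_\ell(s;Q_a^2,Q_b^2)$ is positive semidefinite.*

*(E) $W$ has a Bjorken limit for every $t\le0$ and every ratio of the virtualities. The forward limit $w(x)$ is positive. It behaves as $x^{-\alpha_0}$ for $x\to0$ and as $(1-x)^N$ for $x\to1$.*

For real $t<t_0$, Cauchy's theorem turns (10) into the finite energy sum rules

$$
\int_{s_0}^{\bar s}s^jW\,ds=-\sum_kB_k\sin\pi(\alpha_t-k)\,\frac{\bar s^{\,\alpha_t-k+j+1}}{\alpha_t-k+j+1}+o(1),\qquad j=0,\dots,M-1,
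$$

with no fixed-pole constants, at every virtuality. This is the sense in which (4) is dual. Its $s$ and $t$ poles sit in separate terms, as they do in DAMA once that integral is split at $z=\frac12$.

*Analyticity.* Below, $C$ denotes positive constants, and $K$ is an integer exceeding $1+\sup{\rm Re}\,\alpha_{s,t}$. Write

$$
\hat h_a(J)=\frac1{(J-a+M+1)(J-a+M+2)}\prod_{k=0}^M\Big(1+\frac a{J-a+k}\Big).
$$

Each factor $1/(J-a+k)$ is the Mellin transform of $y^{a-k}\theta(y-1)$. Therefore

$$
\hat h_a(J)=\int_1^\infty h_a(y)\,y^{-J-1}dy,\qquad h_a(y)=y^a\sum_{j=0}^{M+1}a^je_j(y), \tag{11}
$$

where the functions $e_j\ge0$ do not depend on $a$. The factor with $k=0$ gives

$$
e_1(y)\ge\int_1^y(y'^{-M-1}-y'^{-M-2})\frac{dy'}{y'} . \tag{12}
$$

For $y\ge1$, $h_a$ is a combination of the powers $y^{a-k}$, $0\le k\le M+2$, with coefficients polynomial in $a$. It vanishes at $y=1$, and its leading term is $(a)_{M+1}y^a/(M+2)!$. The representation

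$$
T(a,y)=\sum_{1\le n<K}\hat h_a(n)y^n+y^K\int_1^\infty\frac{h_a(y')\,dy'}{y'^K(y'-y)} \tag{13}
$$

shows that, away from its poles in $a$, $T$ is holomorphic off $y\ge1$ and polynomially bounded in $a$ and $y$. This proves (A) for $D_t$. It also gives

$$
W_t=\pi bS\int_{s_1}^s\frac{d\mu}\mu\,\phi\Big(\frac{\omega_1}\mu\Big)\phi\Big(\frac{\omega_2}\mu\Big)h_{\alpha_t}\Big(\frac s\mu\Big),\qquad s>s_1. \tag{14}
$$

For $H$, use the partial fractions $c(J)=\sum_{l=M+1}^{2M+1}c_l/(J+l)$ and set $\tau_a(y)=\sum_lc_l\,(y^a-y^{-l})/(a+l)$. Then

$$
H(a,X)=\sum_{n<K}\frac{c(n)X^n}{n-a}+X^K\int_0^\infty\frac{\tau_a(1+v)\,dv}{(1+v)^K(v+Y)}. \tag{15}
$$

Rotating the path to $\arg v=\frac12\arg Y$ continues $H$ to $|\arg Y|<2\pi$. If $|\arg Y|\le11\pi/6$, then on the rotated path

$$
|v+Y|\ge\frac{|v|}C,\qquad|1+v|\ge\frac{1+|v|}C,\qquad|\tau_a|\le Ce^{C|a|}\min(1,|v|)(1+|v|)^{K-1}.
$$

Hence, away from the poles,

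$$
|H|\le Ce^{C|a|}(1+|Y|)^K. \tag{16}
$$

We need estimates that are uniform in two regions:

$$
\text{(a)}\quad\omega_i>0,\ \ |\arg\zeta|\le\pi;\qquad\qquad\text{(b)}\quad|\arg\omega_i|\le\tfrac{2\pi}3,\ \ |\arg\zeta|\le\tfrac\pi2 .
$$

In both, $|\arg Y|\le11\pi/6$ for $s$ on or to the right of $\mathcal C$. Put $L_i=(s+\omega_i)/(s_0+\omega_i)$ and $Y_0=Y|_{s=s_0}$. Then $Y=Y_0/L_1L_2$, and $1/C\le|L_i|\le C|s|$ for these $s$.

The factor $\Psi$ was chosen so that

$$
\Omega_i\equiv\Psi(s,\omega_i)L_i^{-\alpha_s(s)}=\exp\Big[(s-s_0)\int_{\omega_i}^\infty\frac{\alpha_s(-\sigma)-\alpha_s(s)}{(\sigma+s_0)(\sigma+s)}\,d\sigma\Big] \tag{17}
$$

has no singularity from $\sigma=-s$. Thus $\Omega_i$ is holomorphic in the whole cut $s$ plane, and it is bounded on compact subsets uniformly in $\omega_i$.

For $|\arg s|\le7\pi/24$ and $|s|\ge s_0$ we have $|\sigma+s|\ge(|\sigma|+|s|)/C$, which gives $|\ln\Omega_i|\le C|s|^{1/2}\ln(2+|s|)$. With (16) this yields

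$$
|G(s)|\le Ce^{-|s|/C}(1+|Y_0|)^K \tag{18}
$$

on and to the right of $\mathcal C$, away from the poles.

Statement (A) for $D_s$ and $D_c$ follows. When $s$ is near $\mathcal C$ one uses rays of smaller angle. The same change gives the continuation to (9), since at each point of (9) a sufficiently narrow contour keeps $|\arg Y|$ bounded below $2\pi$.

*Poles.* The $t$-channel poles are those of $\hat h_a(j)$ in (13), which lie at $a=j,\dots,j+M+2$ with $j\ge1$. At $a=n$ the highest power of $s$ is therefore $s^n$. There is no pole at the spacelike point $\alpha_t=0$.

The $s$-channel poles come from the term $G(s)$ in the continuation of (7). They are bound states if $s<s_1$. They are resonances if $\alpha_s$ reaches $n$ after continuation through its cut. For real $t<t_0$ and continuation through $s_1<s<2\Lambda s_1$, the other terms add no singularity in the lower half-plane: $D_c$ has no cut on this interval, and (14) is analytic off the negative axis. By (15) the pole term is

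$$
\frac{\lambda\,c(n)\,e^{-s/R}\,U_1U_2}{n-\alpha_s(s)}\Big(1-\frac{s_0}s+\frac{s_0}s\,\vec v_1\cdot\vec v_2\Big)^n,\qquad U_i=Z_\infty(\omega_i)\phi(\omega_i)\Psi(s,\omega_i). \tag{19}
$$

The bracket is linear in $t$. Spin $\ell$ arises only from the powers $(\vec v_1\cdot\vec v_2)^j$ with $j=\ell,\ell+2,\ldots\le n$. Each of these gives one product of form factors $U_i|\vec v_i|^j$, so the leading trajectory factorizes exactly.

As $Q_i^2\to\infty$ we have $|\vec v_i|\to1$, $\Psi\to1$, $\phi\simeq Q_i^{-N}$ and $Z_\infty\to Z_*=\int_0^\infty\phi(y)\,dy/y$. This proves (B).

*Regge asymptotics.* Consider $s\to\infty$ first. In the Sommerfeld–Watson integral for $T$, the integrand is $\pi\hat h_a(J)(-y)^J/\sin\pi J$. Since $\hat h_a=O(J^{-2})$, the integral converges absolutely for $|\arg(-y)|\le\pi$. The zeros of $(J)_{M+1}$ cancel the poles at $J=0,\dots,-M$.

Move the contour to a pole-free line ${\rm Re}\,J=-M-\delta$, with $0<\delta<1$. This gives powers $(-y)^{a-k}$ and a remainder bounded by $C|y|^{-M-\delta}$ for all $y\ne0$. The expansion can be integrated in (5), because the two factors $\phi$ together fall as $\mu^{-2M-2}$. Hence $D_t$ has the first form in (10). For ${\rm Re}\,\alpha_t>-M$ the leading coefficient is

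$$
B_0=-\frac{\pi(\alpha_t)_{M+1}}{(M+2)!\,\sin\pi\alpha_t}\;bS\int_{s_1}^\infty\frac{d\mu}{\mu^{1+\alpha_t}}\,\phi\Big(\frac{\omega_1}\mu\Big)\phi\Big(\frac{\omega_2}\mu\Big).
$$

By (18), $I(s)=-\sum_{k<M}I_ks^{-k-1}+O(|s|^{-M-1})$. By the choice of $\chi_k$, the inner integral in (8) equals $-(\Lambda\mu/s)^{k+1}+O(|\Lambda\mu/s|^{M+1})$ for all $s/\mu$. The error can be integrated over $\mu$, since $\partial_\mu[Z_\mu Z_\mu]=O(\mu^{-M-2})$. Thus $D_s$ and $D_c$ have the same first $M$ terms, and $D_s-D_c=O(|s|^{-M-1})$.

Now let $t\to\infty$. Apply the Sommerfeld–Watson transformation to $H$ and close the contour to the left. Since $c(J)$ vanishes at $-1,\dots,-M$, for $|Y|\ge3$ we obtain

$$
H(a,X)=-\frac{\pi c(a)}{\sin\pi a}(Y-1)^a+O\big(|Y|^{-M-1}\ln|Y|\big). \tag{20}
$$

The error is the convergent series of residues at the integers $J\le-M-1$, which are at most double poles. The formula therefore continues to $|\arg Y|\le11\pi/6$. It is uniform when $a$ stays a fixed distance from the integers, as $\alpha_s$ does on $\mathcal C$.

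Expand $(Y-1)^a$ in powers of $1/Y$ and use (17). The leading terms of $G$ are

$$
G^{\rm R}(s)=-e^{-s/R}\,\Omega_1\Omega_2\,\frac{\pi c(\alpha_s)}{\sin\pi\alpha_s}\sum_{k=0}^{K+M}\binom{\alpha_s}k(-L_1L_2)^k\,Y_0^{\alpha_s-k}.
$$

In regions (a) and (b), for $|Y_0|\ge1$ and $s\in\mathcal C$,

$$
|G-G^{\rm R}|\le Ce^{-|s|/C}|Y_0|^{-M-1/2}. \tag{21}
$$

For $|Y|\ge3$ this follows from (20), the binomial remainder being $O(e^{C|a|}|Y|^{-M-1})$. For $|Y|\le3$ we have $|Y_0|\le C|s|^2$, so $G$ and $G^{\rm R}$ separately obey the bound.

The function $G^{\rm R}$ is meromorphic in the cut $s$ plane. In its integral, translate $\mathcal C$ to the left until ${\rm Re}\,\alpha_s\le-M-1$ all along it, keeping the vertex away from poles. The translated contour contributes $O(|Y_0|^{-M-1})$. The only poles of $G^{\rm R}$ that are crossed are finitely many real points where $\alpha_s$ is an integer $\le-M-1$. Small circles around them contribute $O(|Y_0|^{-M-1/2})$. For $I(s)$ we translate far enough to pass the point $s$, and its Cauchy pole gives the Regge term. Hence

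$$
I(s)=G^{\rm R}(s)+O(|t|^{-M-1/2}),\qquad|I_k|\le C(1+|Y_0|)^{-M-1/2}. \tag{22}
$$

For $s$ to the right of $\mathcal C$, the first formula follows by applying (20) to the added term $G(s)$. The second is uniform in (a) and (b), with (18) covering $|Y_0|\le1$.

So $D_s$ has the second form in (10), and $D_c=O(|t|^{-M-1/2})$. Finally, $D_t$ is $O(|t|^{-r})$ times a power of $\ln|t|$. This proves (C).

*Absence of ghosts.* At fixed $s$, a function of $t,\omega_1,\omega_2$ is a kernel $f(p_1,p_2)$ on the nucleon momenta. Write $f\succeq0$ if every finite matrix $f(p_a,p_b)$ is positive semidefinite. By projection on spherical harmonics, (D) follows from $W\succeq0$.

Products of positive kernels are positive, by Schur's theorem. Consequently

$$
\pm f\preceq F\ \text{ and }\ \pm f'\preceq F'\quad\Longrightarrow\quad\pm ff'\preceq FF', \tag{23}
$$

because $2(FF'\pm ff')=(F+f)(F'\pm f')+(F-f)(F'\mp f')$.

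The resonance term is positive as it stands. It vanishes for $s<s_0$. For $s\ge s_0$, equation (6) gives $X\succeq0$ and $|X|<1$, so

$$
W_s=e^{-s/R}\,U_1U_2\sum_nc(n)X^n\,{\rm Im}\frac1{n-\alpha_s(s+i0)}\succeq0. \tag{24}
$$

Bound states contribute positive $\delta$ functions to this sum.

For the other two terms put $\zeta=\cosh d$. The kernel

$$
\varphi_\nu=\frac{\sin\nu d}{\nu\sinh d}=\int\frac{d^2\vec n}{4\pi}\,(p_1\cdot n)^{-1+i\nu}(p_2\cdot n)^{-1-i\nu},\qquad n=(1,\vec n),\quad|\vec n|=1, \tag{25}
$$

is positive for real $\nu$. The integral is Lorentz invariant and is elementary in the rest frame of $p_2$. Inversion of the sine transform gives

$$
f=\frac2\pi\int_0^\infty\tilde f(\nu)\varphi_\nu\,\nu^2d\nu,\qquad\tilde f(\nu)=\frac1\nu\int_0^\infty f\,\sinh d\,\sin\nu d\;{\rm d}d .
$$

In particular, for $p\ge2$ the transform of $\zeta^{-p}$ is

$$
\frac{2^{p-3}}{\Gamma(p)}\Big|\Gamma\Big(\frac{p-1+i\nu}2\Big)\Big|^2\ \ge\ \frac{e^{-\pi\nu/2}}{C_p}, \tag{26}
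$$

where the inequality follows from Stirling's formula.

Let $\psi$ be the digamma function. Since ${\rm Re}\,\psi(x+iy)\ge\psi(x)$ for $x>0$, the logarithmic $p$ derivative of the transform (26) is at least $\ln2+\psi(\frac{p-1}2)-\psi(p)$. This tends to zero as $p\to\infty$. For any $\epsilon>0$ there is thus an $r_0\ge2$ such that, for $p\ge r_0$ and $k\geq0$,

$$
\zeta^{-p}(\epsilon-\ln\zeta)\succeq0,\qquad\zeta^{-p-k}\succeq e^{-k\epsilon}\zeta^{-p}\succeq(1-k\epsilon)\zeta^{-p}. \tag{27}
$$

The second relation follows from the first by integrating $\partial_p(e^{\epsilon p}\zeta^{-p})$.

Expanding the part $t'<2$ of (3) in powers of $1/\zeta$ gives

$$
\alpha_t=\alpha_0+\sum_{k\ge1}a_k(\zeta^{-k}-1)-\gamma\ln\zeta,\qquad a_k\ge0,\qquad\gamma+\sum_kka_k=2\alpha_t'(0). \tag{28}
$$

Every $\zeta^{-p}$ with $p\ge0$ is positive, as its expansion in $\vec v_1\cdot\vec v_2$ shows. So (28) implies $y^{\alpha_t}\succeq0$ for $y\ge1$. Taking $\epsilon=\alpha_0/4\alpha_t'(0)$ in (27), we also find

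$$
\zeta^{-p}\alpha_t\succeq\tfrac12\alpha_0\,\zeta^{-p},\qquad p\ge r_0 .
$$

We now fix $r=(M+1)r_0$. The function $b$ is a series $\sum_kb_k\zeta^{-r-k}$ with $b_0=1$ and $b_k\ge0$. It follows that

$$
b\,\alpha_t^j\succeq0\ \ (0\le j\le M+1),\qquad b\,\alpha_t\succeq\tfrac12\alpha_0b,\qquad b\,y^{\alpha_t}-b=\int_1^yb\,\alpha_t\,y'^{\alpha_t}\frac{dy'}{y'}\succeq0 .
$$

By (11) and (12), $b\,h_{\alpha_t}(y)\succeq0$ for $y\ge1$, and $b\,h_{\alpha_t}(y)\succeq b/C$ for $y\ge2$. Inserting this in (14), we get

$$
W_t\succeq\frac{\Pi_s}{C_1},\qquad\Pi_s=bS\int_{s_1}^{s/2}\frac{d\mu}\mu\,\phi\Big(\frac{\omega_1}\mu\Big)\phi\Big(\frac{\omega_2}\mu\Big), \tag{29}
$$

with $\Pi_s=0$ for $s\le2s_1$. Here we used that $S$ is positive: with $\xi_i=\ln\omega_i$,

$$
S=\frac54\int_{-\infty}^\infty\frac{e^{i\kappa(\xi_1-\xi_2)}\,d\kappa}{\cosh(5\pi\kappa/4)}. \tag{30}
$$

It remains to bound $W_c$, which has no definite sign. We claim that

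$$
\pm f_k\preceq C\,bS. \tag{31}
$$

Choose $\delta>0$ with $\delta\le\frac12$ and $1+2\delta\le N/2$. This is where $N>2$ is needed. In region (b), equation (22) gives

$$
|I_k|\le C\Big[\frac{(1+|\omega_1|)(1+|\omega_2|)}{1+|\zeta|}\Big]^{1+\delta}.
$$

Hence $f_k$ is holomorphic for $|{\rm Im}\,d|<\pi/2$ and $|{\rm Im}\,\xi_i|<2\pi/3$, and there

$$
|f_k|\le C\exp\big[-(1+\delta)|{\rm Re}\,d|-\delta|{\rm Re}\,\xi_1|-\delta|{\rm Re}\,\xi_2|\big].
$$

Expand $f_k$ in the functions $\varphi_\nu\,e^{i\kappa_1\xi_1-i\kappa_2\xi_2}$. Because $f_k\sinh d$ is odd in $d$, its sine transform is a Fourier integral over the whole line. Shifting the three Fourier contours towards the edges of their strips gives

$$
|\tilde f_k(\nu,\kappa_1,\kappa_2)|\le Ce^{-\pi\nu/2}\,e^{-2\pi(|\kappa_1|+|\kappa_2|)/3}.
$$

For $\nu\le1$ one uses $|\sin\nu d|\le\nu d$ instead of shifting $d$.

Given momenta $p_a$ and numbers $z_a$, set $\Phi(\nu,\vec n,\kappa)=\sum_az_a(p_a\cdot n)^{-1+i\nu}e^{i\kappa\xi_a}$. By (25) and the Cauchy–Schwarz inequality,

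$$
\begin{aligned}
\Big|\sum_{a,b}z_a\bar z_bf_k(p_a,p_b)\Big|&\le C\int\nu^2e^{-\pi\nu/2}d\nu\,d^2\vec n\,\Big(\int e^{-2\pi|\kappa|/3}|\Phi|\,d\kappa\Big)^2\\
&\le C'\int\nu^2e^{-\pi\nu/2}d\nu\,d^2\vec n\int e^{-5\pi|\kappa|/4}|\Phi|^2d\kappa ,
\end{aligned}
$$

since $\frac43>\frac54$. By (26) and (30), the last expression is at most a constant times the quadratic form of $\zeta^{-r}S$. As $\zeta^{-r}\preceq b$, this proves (31).

Abbreviate $\phi_i=\phi(\omega_i/\mu)$ and $Z_i=Z_\mu(\omega_i)$. From (8),

$$
W_c=\pi\sum_kf_k\int_{s_1}^\infty\frac{d\mu}\mu\,\frac{\phi_1Z_2+Z_1\phi_2}{(\Lambda\mu)^{k+1}}\,\chi_k\Big(\frac s{\Lambda\mu}\Big), \tag{32}
$$

and only $\mu\le s/2$ contributes. The Cauchy–Schwarz inequality gives

$$
\pm(\phi_1Z_2+Z_1\phi_2)\preceq\phi_1\phi_2+Z_1Z_2,\qquad
Z_1Z_2\preceq\ln\frac\mu{s_1}\int_{s_1}^\mu\frac{d\mu'}{\mu'}\,\phi\Big(\frac{\omega_1}{\mu'}\Big)\phi\Big(\frac{\omega_2}{\mu'}\Big).
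$$

Combine these with (23) and (31). Since $\int_{s_1}^\infty\mu^{-2}\ln(\mu/s_1)\,d\mu$ converges, we obtain $\pm W_c\preceq C_2\Pi_s/\Lambda$. Neither $C_1$ nor $C_2$ depends on $s$, $\lambda$ or $\Lambda$. With (24) and (29),

$$
W\succeq\Big(\frac1{C_1}-\frac{\lambda C_2}\Lambda\Big)\Pi_s .
$$

This proves (D) with $\Lambda_0=C_1C_2$. In particular, the resonances may be arbitrarily strong.

*The structure function.* In the forward direction $W$ plays the role of $F_1$, so that $F_2\propto xW$. Let $s\to\infty$ with $Q_i^2/s\to\eta_i>0$ and $t\le0$ fixed. By (18), $W_s$ is exponentially small. By (32), $W_c=O(1/s)$, since $f_k$, $\phi$ and $Z_\mu$ are bounded. Substituting $y=s/\mu$ in (14) and using dominated convergence, we find

$$
W\to\frac{\pi b(t)}{\cosh\big(\frac25\ln\frac{\eta_1}{\eta_2}\big)}\int_1^\infty\frac{dy}y\,h_{\alpha_t(t)}(y)\,\phi(y\eta_1)\phi(y\eta_2). \tag{33}
$$

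At $t=0$ and $\eta_1=\eta_2=x/(1-x)$ this is the scaling function $w(x)$, which is positive by (11). Dominated convergence also gives its two limits:

$$
\begin{aligned}
w(x)&\simeq\pi b(0)\,\frac{(\alpha_0)_{M+1}}{(M+2)!}\;x^{-\alpha_0}\int_0^\infty y^{\alpha_0-1}\phi(y)^2dy,&&x\to0,\\
w(x)&\simeq\pi b(0)\,\hat h_{\alpha_0}(N)\,(1-x)^N,&&x\to1.
\end{aligned} \tag{34}
$$

This completes the proof of the theorem. The power $(1-x)^N$, together with the fall-off $Q^{-2N}$ of every pole term (19), is the Drell–Yan–West relation [14]. The nucleon corresponds to $N=3$.

In the resonance region, take $t=0$, $s$ fixed and $Q_1^2=Q_2^2=Q^2\to\infty$. Then $X\to1$ and $W_c=O(Q^{-4N})$, so

$$
Q^{2N}W\to\pi b(0)\,s^N\,\theta(s-s_1)\int_1^{s/s_1}\frac{h_{\alpha_0}(y)}{y^{N+1}}\,dy+\lambda Z_*^2\,e^{-s/R}\sum_nc(n)\,{\rm Im}\frac1{n-\alpha_s(s+i0)} . \tag{35}
$$

Resonances and background thus fall at exactly the same rate.

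The scaling curve, evaluated at the Bloom–Gilman variable $x'=Q^2/(Q^2+s)$, gives $Q^{2N}w\to\pi b(0)\hat h_{\alpha_0}(N)s^N$. This exceeds the first term of (35). For any chosen $\bar s>s_1$ there is therefore exactly one $\lambda>0$ for which the resonances make up the deficit:

$$
\int_{s_0}^{\bar s}\big[W-w(x')\big]\,ds=o(Q^{-2N}).
$$

Since the theorem allows every $\lambda$, this Bloom–Gilman sum rule is compatible with positivity.

*Timelike photons.* Vector mesons of masses $m_V<1$, such as the $\rho$ and $\omega$, are included in the crossing-even amplitude

$$
A=V(Q_1^2)V(Q_2^2)\big[D(s,t)+D(u,t)\big],\qquad V(Q^2)=1+\sum_V\frac{g_V}{Q^2+m_V^2},
$$

where the $g_V$ are real and $s+t+u=2-Q_1^2-Q_2^2$. The factors $V$ affect neither positivity nor the limits (33)–(35).

The masses and couplings are input. What the theorem supplies is the nature of the residues, which are values of $D$ at $\omega=1-m_V^2>0$. The amplitudes for $\gamma N\to VN$ and $VN\to V'N$ therefore satisfy (A)–(C). By (D), their direct-channel absorptive parts form, together with that of Compton scattering, a positive coupled-channel matrix in every partial wave.

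**Conclusions:** The M-DAMA integral has neither the $Q^2$ poles ascribed to it nor, for any $\beta(Q^2)$, vector meson poles. The amplitude (4) realizes the "two-dimensionally dual" picture sought in [7–9], with simple factorized poles, finite energy sum rules to any prescribed order, and scaling at every $x$. Its direct channel is free of ghosts at all energies, in all partial waves and for all $Q_i^2>-m_N^2$.

The result has limits. On mass shell (4) is not the DAMA integral itself, and the order $M$ is arbitrary but finite. The exchanged trajectory must be of the form (3), so the Pomeron is not included. We have not treated spin, gauge invariance, nonlinear unitarity or logarithmic scaling violation, and no fit to data has been made.
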